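\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\coo}{\mathcal{O}}
\newcommand{\caq}{\mathcal{Q}}
\newcommand{\can}{\mathcal{N}}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\spr}{sp}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Gonality sequence of an ACM curve in $\PP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be any smooth nonplanar ACM curve in $\PP^3$, of degree $d$ and genus $g$, in any characteristic. We prove the analogue for $C$ of Max Noether's theorem on plane curves: whenever $nd\le g-1$, the surfaces of degree $n$ cut out a linear series of the least possible degree for its dimension. No other series does as well, apart from the residual one when $nd=g-1$. The range of $n$ is sharp. For small $n$ we also compute the $n+1$ preceding terms of the gonality sequence, in terms of the maximum order $l$ of a multisecant line. The formula $\gon(C)=d-l$, proved by Hartshorne and Schlesinger for general ACM curves outside eight families, follows for all of them.
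\end{abstract}

\maketitle

\section{Introduction}

The \emph{gonality sequence} of a smooth projective curve $C$ is the sequence $d_1<d_2<\cdots$, where $d_r$ is the least degree of a linear series of dimension $r$ on $C$. Its first term is the gonality $\gon(C)$. For plane curves the sequence is given by a theorem of Max Noether, for which we refer to \cite{Cil,H1}.

\begin{thm}\label{noether}
Let $C\subset\PP^2$ be smooth of degree $d$. If $1\le n\le d-3$, $0\le\beta\le n$ and $r=h^0(\coo_C(n))-1$, then $d_{r-\beta}=nd-\beta$.
\end{thm}

Now let $C\subset \PP^3$ be a smooth nonplanar curve of degree $d$ and genus $g$. Assume $C$ is ACM, that is, the surfaces of each degree cut out a complete series on $C$. Write $l$ for the maximum length of the intersection of $C$ with a line, and $s$ for the least degree of a surface containing $C$. Peskine asked whether $d_1=d-l$ \cite[Question 2.11]{H2}. Basili \cite{Bas} proved this for complete intersections. The main theorem of Hartshorne and Schlesinger \cite[Theorem 1.3]{HS} gives it over $\mathbb C$ for a curve that is general in its Hilbert scheme, leaving eight pairs $(d,g)$ undecided. These results extend the case $d_1=d-1$ of Theorem \ref{noether}, and they suggest:

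\begin{question}
Are the higher gonalities of an ACM curve also computed by its embedding in $\PP^3$?
\end{question}

There is earlier work on series of small dimension. Ciliberto and Lazarsfeld \cite{CL} showed that the planes cut out the only simple $g^3_d$ on a complete intersection of degree $d>4$, and they obtained similar uniqueness statements for certain other ACM curves. Lange and Martens studied complete intersections and curves of maximal genus, and asked whether $d_{r-1}=d-1$ for every projectively normal curve in $\PP^r$ \cite[Question 6.4]{LM}. For $r=3$ Watanabe \cite{W} found a counterexample of genus $9$, and proved the equality for ACM curves on smooth quartics under additional hypotheses on the Clifford index.

Our main theorem treats the surfaces of every degree, on every smooth ACM curve. Throughout, the ground field $\mathbb K$ is algebraically closed of arbitrary characteristic. For a line bundle $A$ on $C$ put
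$$\Cliff(A)=\deg A-2(h^0(A)-1)=g+1-h^0(A)-h^1(A).$$

\begin{thm}\label{main}
Let $C\subset\PP^3$ be a smooth nonplanar ACM curve and let $n\ge0$. If $A$ is a line bundle on $C$ such that $h^0(A)$ and $h^1(A)$ are both at least $h^0(\coo_C(n))$, then
$$\Cliff(A)\ge\Cliff(\coo_C(n)).$$
Equality holds only if $A\cong\coo_C(n)$ or $A\cong\omega_C(-n)$.
\end{thm}

The case $n=0$ is Clifford's theorem. Set $r(n)=h^0(\coo_C(n))-1$.

\begin{corollary}\label{sequence}
If $0<nd\le g-1$, then $d_{r(n)}=nd$. The only linear series of degree $nd$ and dimension $r(n)$ are $|\coo_C(n)|$ and, when $nd=g-1$, the series $|\omega_C(-n)|$.
\end{corollary}

By Riemann--Roch the gonality sequence is determined by its terms $d_r\le g-1$, so this is the natural range. The corollary can fail for the very next value of $n$ (Section \ref{ex1}). For $n=1$ it shows that an ACM curve with $d<g-1$ has a unique $g^3_d$, so that all its automorphisms are projective.

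Multisecant lines enter in the terms just below $d_{r(n)}$.

\begin{thm}\label{secants}
Let $C\subset\PP^3$ be a smooth nonplanar ACM curve.
\begin{itemize}
\item[a)] We have $d_1=d-l$. If $d\ge10$, the Clifford index of $C$ is $d-l-2$.
\item[b)] Suppose $1\le n\le s-3$ and $d\ge(m+1)(m+2)+2$, where $m=\lfloor 3n/2\rfloor+1$. Then
$$d_{r(n)-\beta}=nd-\beta\quad\text{for }0\le\beta\le n,\qquad d_{r(n)-n-1}=nd-\max(l,n+1).$$
\end{itemize}
\end{thm}

\begin{remark}
In particular $(d_1,d_2,d_3)=(d-l,d-1,d)$ if $s\ge4$ and $d\ge14$. For these curves the question of Lange and Martens has a positive answer. The bound $n\le s-3$ in b) is sharp (Section \ref{ex2}). We do not claim that the bound on $d$ is, and we do not determine the remaining terms of the gonality sequence.
\end{remark}

The paper begins with the two examples just mentioned, and then follows the steps of the proof. Hartshorne and Schlesinger use Bogomolov instability and the Picard group of a very general surface through $C$. We work instead with the generic plane section of $C$, which is the spectrum of a field $E$ of degree $d$ over a function field $K$. The sections of the twists $A(a)$ span an increasing chain of $K$-subspaces of $E$, of dimensions $F(a)=h^0(A(a))-h^0(A(a-1))$. Write $H$ for this function when $A=\coo_C$. The key result says that no line bundle takes longer than $\coo_C$ to climb from $0$ to $d$:

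\begin{thm}[see Theorem \ref{spread}]
For every line bundle $A$ on $C$,
$$\sum_{a\in\Z}\min\big(F(a),d-F(a)\big)\le\sum_{a\in\Z}\min\big(H(a),d-H(a)\big).$$
\end{thm}

Sections \ref{closed} and \ref{lift} study subspaces of $E$ that grow slowly under multiplication by linear forms. They give a lower bound for each increment of $F$. For a complete intersection such a bound would be enough. In general it is not, because $F$ can approach $d$ more slowly than $H$ does. One has to show that this is paid for at the other end of the chain. That is the purpose of Section \ref{orth}, where the two ends are bounded together in terms of the Hilbert function of $C$. Section \ref{sp} deduces the key result by a rearrangement argument, and Section \ref{proofs} contains the proofs of the statements above.

Estimating linear series through plane sections is Castelnuovo's method; compare \cite{Cil,CL,CC}. The boundary $\partial W$ of a subspace of a field, and the use of orthogonal complements, come from the linear version of Hamidoune's isoperimetric method due to Bachoc, Serra and Z\'emor \cite{BSZ}. Vemulapalli \cite{V} applied linear addition theorems to scrollar invariants of curves.

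\section{Two examples}

\subsection{Example with the least possible degree for $s=7$}\label{ex1}
Let $C$ be a smooth ACM curve with $h$-vector $\{1,2,\dots,7\}$, so that $d=28$ and $g=85$. This is one of the cases left open in \cite{HS}. Our results give
$$d_1=28-l,\quad d_2=27,\quad d_3=28,\quad d_9=56,\quad d_{19}=84=g-1.$$
The first $n$ not covered by Corollary \ref{sequence} is $n=4$, with $h^0(\coo_C(4))=35$. The bundle $\omega_C(-2)$ also has degree $112=4d$, but it has $112-84+10=38$ sections. Hence $d_{r(4)}<4d$.

\subsection{Example on a surface with two skew lines}\label{ex2}
Let $X$ be a smooth surface of degree $s\ge3$ containing skew lines $L_1$ and $L_2$, and put $D=L_1-L_2$. Let $C$ be a smooth member of $|\coo_X(D)(t)|$ with $t\gg0$. The plane curves residual to $L_2$ meet $L_1$ once, so their union with $L_1$ is ACM. The curve $C$ is obtained from such a union by biliaison, and is therefore ACM too.

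Take $n=s-2$ and let $A$ be the restriction of $\coo_X(D)(n)$ to $C$. Since $D$ has degree $0$ and $D^2=-2n$, Riemann--Roch on $X$ gives
$$\deg A=nd-2n,\qquad h^0(A)\ge h^0(\coo_C(n))-n.$$
Thus Theorem \ref{secants}.b fails for $n=s-2$, however large $d$ is. Note that $h^1(A)>h^1(\coo_C(n))$, and that the gain in $h^1$ equals the loss in $h^0$.

\section{Notation and terminology}\label{notation}

Let $K$ be the function field of the dual of $\PP^3$, and let $\Gamma\subset\PP^2_K$ be the intersection of $C_K$ with the generic plane. The incidence variety of points of $C$ and planes is a $\PP^2$-bundle over $C$, hence integral. So its generic fibre $\Gamma$ is the spectrum of a field $E$, with $[E:K]=d$.

Subspaces of $E$ and their dimensions are taken over $K$, and $WU$ is the span of the products of elements of $W$ and $U$. Let $x,y\in E$ be affine coordinates of $\Gamma$. The space $V=\langle1,x,y\rangle$ generates $E$ as an algebra, and $V^a$ is the image of the forms of degree $a$. We set $V^a=0$ for $a<0$, and
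$$H(a)=\dim V^a,\qquad h(a)=H(a)-H(a-1),\qquad \partial W=\dim WV-\dim W.$$
Fix a nonzero linear form $\theta:E\to K$. Orthogonality refers to the nondegenerate pairing $\theta(uw)$.

\begin{defn}
A \emph{profile} is a nondecreasing function $F:\Z\to\Z$ equal to $0$ for $a\ll0$ and to $d$ for $a\gg0$. We write $f(a)=F(a)-F(a-1)$. A \emph{chain} is a sequence of subspaces $W_a\subset E$ such that $W_aV\subset W_{a+1}$ and $F(a)=\dim W_a$ is a profile.
\end{defn}

Let $A$ be a line bundle on $C$, and trivialize it on $\Gamma$. The images of $H^0(A(a))\otimes K$ in $E$ form a chain. Its profile $F_A$ satisfies
$$F_A(a)=h^0(A(a))-h^0(A(a-1)),\qquad d-F_A(a)=h^1(A(a-1))-h^1(A(a)).$$
Therefore
\begin{equation}\label{sums}
h^0(A(n))=\sum_{a\le n}F_A(a),\qquad h^1(A(n))=\sum_{a>n}(d-F_A(a)),
\end{equation}
and by Serre duality
\begin{equation}\label{serre}
F_{\omega_C\otimes A^{-1}}(a)=d-F_A(1-a).
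\end{equation}
Since $C$ is ACM, the chain of $\coo_C$ is $(V^a)$. Thus $F_{\coo_C}=H$, the function $h$ is the $h$-vector of $C$, and $s\ge 2$ is also the least degree of a plane curve through $\Gamma$. In particular we may identify $V$ with $H^0(\coo_{\PP^2_K}(1))$. We choose the coordinates so that some curve of degree $s$ through $\Gamma$ has $x^s$ in its equation.

Sections \ref{closed}--\ref{sp} use only that $K$ is infinite and that $\Gamma$ is a closed point of $\PP^2_K$ not lying on a line.

\section{Closed pairs}\label{closed}

\begin{defn}
A \emph{pair} $(W,W')$ consists of subspaces with $WV\subset W'$. Its \emph{width} is $\dim W'-\dim W$. It is \emph{closed} if $W=W'\cap y^{-1}W'$. A subspace $W$ is \emph{closed} if $(W,WV)$ is. We write $W_-=W\cap y^{-1}W$.
\end{defn}

If $(W,W')$ is a pair, then $(W'^\perp,W^\perp)$ is a pair of the same width. Hence the width bounds both $\partial W$ and $\partial(W'^\perp)$. If the width is $0$, then $W$ is an ideal, so it is $0$ or $E$.

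\begin{lemma}\label{strict}
Let $(W,W')$ be a closed pair of width $j$, with $W\ne E$.
\begin{itemize}
\item[a)] $(W_-,W)$ is a closed pair, of width $\dim(W+yW)-\dim W\le j$.
\item[b)] If $0<j<s$, the width of $(W_-,W)$ is less than $j$.
\item[c)] If $j<s$, then $\dim W\le\binom j2$.
\end{itemize}
\end{lemma}

\begin{proof}
If $u\in W_-$, then $xu$ and $y(xu)=x(yu)$ lie in $W'$, so $xu\in W$. Thus $(W_-,W)$ is a pair, and the rest of a) is clear.

Put $W_0=W'$ and $W_{i+1}=(W_i)_-$, so that $W_1=W$. By a), the widths $j_i=\dim W_i/W_{i+1}$ are nonincreasing and $W_i=0$ for large $i$. The subspace $W_{i+1}+yW_{i+1}$ has codimension $j_i-j_{i+1}$ in $W_i$. Choose a basis of a complement for each $i$. This gives $j$ elements $e_1,\dots,e_j$, where $e_\alpha$ is chosen in $W_{i_\alpha}$, say. The space $W_i$ is spanned by the $y^me_\beta$ with $0\le m\le i_\beta-i$.

Suppose $j_1=j>0$. Then every $i_\alpha$ is positive, and $xe_\alpha\in W_{i_\alpha-1}$. Hence
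$$xe_\alpha=\sum_\beta P_{\alpha\beta}(y)e_\beta,\qquad\deg P_{\alpha\beta}\le i_\beta-i_\alpha+1.$$
The polynomial $\det(xI-P(y))$ has total degree $j$ and vanishes at $\Gamma$, so $j\ge s$. This proves b). Finally c) follows from $\dim W=j_1+j_2+\cdots$.
\end{proof}

We recover the fact, due to Gruson and Peskine \cite{GP}, that $h$ is of decreasing type. Indeed, $h(a)=a+1$ for $0\le a<s$, and $h(s)\le s$. For $a\ge s$ we have $V^a=V^{a-1}+yV^{a-1}$, so the pair $((V^a)^\perp,(V^{a-1})^\perp)$ is closed. The lemma gives $h(a+1)\le h(a)$, with strict inequality if $0<h(a)<s$. Put
$$k_j=\#\{a:h(a)\ge j\}\quad(1\le j\le s),\qquad k_0=\infty.$$
This is the biliaison type of \cite{HS}, in reverse order. We have
\begin{equation}\label{gaps}
1\le k_j-k_{j+1}\le2\quad(0<j<s).
\end{equation}
Moreover $h(a)\ge j$ exactly when $j-1\le a\le j-2+k_j$. Summing $\min(h(a),j)$ over $a$ gives
\begin{equation}\label{window}
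k_1+\dots+k_j=H(j-2)+jk_j+d-H(j-2+k_j).
\end{equation}

\section{Liftable subspaces}\label{lift}

Let $R_W$ be the kernel of the multiplication map $W\otimes V\to E$. For a subspace $R\subset R_W$, let $\caq(W,R)$ be the cokernel of
$$R\otimes\coo(-1)\longrightarrow W\otimes\coo$$
on $\PP^2_K$, modulo its torsion. Put $\caq_W=\caq(W,R_W)$.

\begin{defn}
A subspace $W$ is \emph{liftable} if the evaluation map $W\otimes\coo\to\coo_\Gamma$ factors through $\caq_W$.
\end{defn}

Subspaces of a liftable space are liftable. If $W\neq0$ is liftable, then $\caq_W$ has positive rank.

\begin{lemma}\label{degree}
Let $\caq=\caq(W,R)$. For a general line $\Lambda$ the map $W\to H^0(\caq|_\Lambda)$ is surjective, and
$$c_1(\caq)+2\rk\caq\le2\dim W-\dim R.$$
For $R=R_W$ the right side is $\partial W$. In particular $E$ is not liftable.
\end{lemma}

\begin{proof}
The sheaf $\caq$ is locally free along $\Lambda$. The kernel of $W\otimes\coo_\Lambda\to\caq|_\Lambda$ is generically generated by $R\otimes\coo_\Lambda(-1)$, so its summands have degree at least $-1$. Hence $W\to H^0(\caq|_\Lambda)$ and $W\otimes V\to H^0(\caq|_\Lambda(1))$ are surjective. If $z$ is the equation of $\Lambda$, the second map kills $R$ and $W\otimes z$. These two subspaces meet in $0$, because $z$ is invertible in $E$. Since $\caq|_\Lambda$ is globally generated, $h^0(\caq|_\Lambda(1))=c_1(\caq)+2\rk\caq$.
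\end{proof}

\begin{lemma}\label{onemore}
If $W$ is liftable and $\partial W<s$, then $W+Ku$ is liftable for every $u\in E$.
\end{lemma}

\begin{proof}
We may assume $u\notin W$. Put $W_1=W+Ku$. Evaluation factors through $\caq(W_1,R_W)=\caq_W\oplus\coo$. We enlarge $R$ from $R_W$ to $R_{W_1}$, one relation $\rho$ at a time, and show that the factorization persists.

Suppose it holds for $\caq=\caq(W_1,R)$. Then $c_1(\caq)\le s-2$ by Lemma \ref{degree}. Indeed, at the first stage $c_1(\caq)=c_1(\caq_W)$, and at the later stages $\rk\caq\ge1$ and $2\dim W_1-\dim R\le\partial W+1\le s$.

If $\rho$ is zero as a section of $\caq(1)$, nothing changes. Otherwise the next sheaf is $\caq/\can$, where $\can$ is the saturation of $\rho\cdot\coo(-1)$. Write $\can^{\vee\vee}=\coo(e)$. As $\caq/\can$ is globally generated, $e\le c_1(\caq)\le s-2$. So the map $\coo(-1)\to\coo(e)$ is a nonzero form of degree less than $s$, and it does not vanish at $\Gamma$. Thus $\rho$ generates $\can$ at $\Gamma$, and $\can$ maps to zero in $\coo_\Gamma$.
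\end{proof}

Suppose a pair $(W,W')$ is not closed, so there is $u\notin W$ with $u,yu\in W'$. Then $(W+Ku,W'+Kxu)$ is a pair, and its width is no larger. We call this an \emph{elementary step}. Finitely many elementary steps lead to a closed pair.

\begin{prop}\label{dichotomy}
If $(W,W')$ is a pair of width less than $s$, then $W$ or $W'^\perp$ is liftable.
\end{prop}

\begin{proof}
Assume first that the pair is closed and $W\ne E$. We show by induction on $\dim W'$ that $W$ is liftable. We may suppose $W\ne0$. Since $xW_-\subset W\cap xW$, Lemma \ref{strict}.b gives
$$\dim(W+xW)\le2\dim W-\dim W_-<\dim W'.$$
Choose a hyperplane $W_1'\subset W'$ containing $W+xW$, and put $W_1=\{w\in W:yw\in W_1'\}$. Then $\dim W/W_1\le1$, and $(W_1,W_1')$ is a closed pair of no larger width. So $W_1$ is liftable by induction, and $W$ is liftable by Lemma \ref{onemore}.

In general, apply elementary steps until the pair is closed. If the final pair is not $(E,E)$, its first member is liftable, and hence so is $W$. If it is $(E,E)$, consider the orthogonal complements of the second members, in reverse order. They increase from $0$ to $W'^\perp$ by at most one dimension at a time, and all have $\partial<s$. So $W'^\perp$ is liftable by Lemma \ref{onemore}.
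\end{proof}

\begin{defn}
A subspace $W^+\supset W$ is a \emph{filling} of $W$ if $W^+V=WV+zW^+$ for some $z\in V$.
\end{defn}

A filling satisfies $\partial W^+\le\partial W$.

\begin{lemma}\label{fill}
Let $W$ be liftable, with $\partial W=j<s$.
\begin{itemize}
\item[a)] $W$ has a closed liftable filling. In particular $\dim W\le\binom j2$.
\item[b)] Suppose $W\ne0$ and $\dim W/W_-=j-1$. Then $W$ has a liftable filling $\psi V^c$, with $\psi\in E^*$ and $0\le c\le j-2$. We have $\partial(\psi V^c)=c+2$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Elementary steps lead from $(W,WV)$ to a closed pair $(W^+,W^+V)$ with $W^+V=WV+xW^+$. The space $W^+$ is liftable by Lemma \ref{onemore}. So $W^+\ne E$, and Lemma \ref{strict}.c applies.

b) Consider the point of $\PP^2_K$ where the linear forms $1,y\in V$ vanish. There the fibre of the cokernel of $R_W\otimes\coo(-1)\to W\otimes\coo$ is $WV/(W+yW)$, which has dimension $1$. So $\caq_W$ has rank one, and $\caq_W^{\vee\vee}=\coo(c)$ with $0\le c\le j-2$ by Lemma \ref{degree}. Nonzero forms of degree $c$ do not vanish at $\Gamma$, so $\caq_W=\coo(c)$ near $\Gamma$. Evaluation is therefore restriction of forms followed by multiplication by some $\psi\in E^*$. Thus $W\subset\psi V^c$.

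The surjectivity in Lemma \ref{degree} says that $\psi V^c=W+z\psi V^{c-1}$ for general $z\in V$. Multiplying by $V$, we see that $\psi V^c$ is a filling of $W$. Since $c+1<s$, the linear relations of $\psi V^c$ are those among the forms of degree $c$. Hence $\psi V^c$ is liftable and $\partial(\psi V^c)=c+2$.
\end{proof}

\section{Bounds on orthogonal subspaces}\label{orth}

\begin{defn}
For $0\le\sigma,\tau<s$ and $N\ge1$, let $\mu(\sigma,\tau,N)$ be the maximum of $\dim W+\dim U$ over all liftable subspaces $W,U$ such that
$$\partial W\le\sigma,\qquad\partial U\le\tau,\qquad U\perp WV^N.$$
We call $W,U$ an \emph{optimal couple} if they attain the maximum.
\end{defn}

The function $\mu$ is symmetric and nondecreasing in $\sigma$ and $\tau$. By Lemma \ref{fill}.a it is at most $\binom\sigma2+\binom\tau2$. The next lemma shows that a liftable filling of a member of an optimal couple is again a member of an optimal couple.

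\begin{lemma}\label{exchange}
Suppose $U\perp WV^N$ with $N\ge1$. Let $W^+$ be a filling of $W$, and put $U_1=U\cap(W^+V^N)^\perp$. Then
$$\dim W^++\dim U_1\ge\dim W+\dim U,\qquad\partial U_1\le\partial U.$$
\end{lemma}

\begin{proof}
We have $W^+V^N=WV^N+zW^+V^{N-1}=WV^N+z^NW^+$. The last expression gives $\dim U/U_1\le\dim W^+/W$. The middle one gives $U_1=\{u\in U:zu\perp W^+V^{N-1}\}$. So the map from $UV$ to the dual of $W^+V^{N-1}$ has rank at least $\dim U/U_1$. This map kills $U_1V$. Hence $\dim UV/U_1V\ge\dim U/U_1$.
\end{proof}

\begin{corollary}\label{move}
If $\sigma\ge1$, then $\mu(\sigma,\tau,N)\le\mu(\sigma-1,\tau,N+1)+\sigma-1$.
\end{corollary}

\begin{proof}
By Lemmas \ref{fill}.a and \ref{exchange} there is an optimal couple $W,U$ with $W$ closed. By Lemma \ref{strict} we have $U\perp W_-V^{N+1}$ and $\partial W_-\le\dim W/W_-\le\sigma-1$.
\end{proof}

\begin{thm}\label{twoends}
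If $0\le j<s$ and $1\le N\le k_j$, then
$$\mu(j,j,N)+jN\le k_1+\dots+k_j.$$
\end{thm}

\begin{proof}
Write $\mu=\mu(j,j,N)$. For $j\le1$ we have $\mu=0$. Let $j\ge2$ and use induction on $j$. It is enough to find $i\in\{j-1,j-2\}$ and $e\ge0$ such that
\begin{equation}\label{reduce}
N+e\le k_i\quad\text{and}\quad\mu\le\mu(i,i,N+e)+ei.
\end{equation}
Indeed, this gives $\mu+iN\le k_1+\dots+k_i$, and $N\le k_j\le k_{j-1}$ accounts for the remaining terms.

If $N<k_j$, then \eqref{reduce} holds with $i=j-1$ and $e=2$, by Corollary \ref{move} applied on each side. If $\mu=\mu(j-1,j,N)$, it holds with $i=j-1$ and $e=1$. So assume $N=k_j$ and $\mu>\mu(j-1,j,N)$. Then both members of every optimal couple have $\partial=j$.

\smallskip
\noindent\textbf{Case 1:} some closed member $W$ of an optimal couple has $\dim W/W_-=j-1$.

By Lemmas \ref{fill}.b and \ref{exchange} there is an optimal couple $\psi V^c,U$. Then $c=j-2$ and $U\perp\psi V^{j-2+N}$. Hence $\mu\le H(j-2)+d-H(j-2+k_j)$, and \eqref{window} finishes the proof.

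\smallskip
\noindent\textbf{Case 2:} every closed member $W$ of an optimal couple has $\dim W/W_-\le j-2$.

Take an optimal couple $W,U$ with $W$ closed, and let $T$ be a closed liftable filling of $U$. The hypothesis applies to both $W$ and $T$. We have $W_-\perp UV^{N+1}$, so Lemma \ref{exchange} gives $W_1\subset W_-$ with
$$W_1\perp TV^{N+1},\qquad\partial W_1\le j-2,\qquad\dim W_1+\dim T\ge\mu-(j-2).$$
The couple $W_1,T_-$ now shows that $\mu(j-2,j-2,N+2)\ge\mu-2(j-2)$. Since $k_j+2\le k_{j-2}$, this is \eqref{reduce} with $i=j-2$ and $e=2$.
\end{proof}

\section{Bounds on the spread}\label{sp}

\begin{defn}
The \emph{spread} of a profile $F$ is $\spr(F)=\sum_a\min(F(a),d-F(a))$. An integer $t$ is a \emph{median} of $F$ if $F(t-1)\le d/2\le F(t)$.
\end{defn}

The median is unique if and only if $F$ does not take the value $d/2$. For every integer $t$,
\begin{equation}\label{moment}
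\spr(F)\le\sum_{a<t}F(a)+\sum_{a\ge t}(d-F(a))=\sum_a|a-t|f(a),
\end{equation}
with equality exactly when $t$ is a median.

\begin{thm}\label{spread}
The profile $F$ of any chain satisfies $\spr(F)\le\spr(H)$. If equality holds and $F$ has a unique median $t'$, then for every median $t$ of $H$
$$\min\big(F(t'-1),\,d-F(t')\big)\le H(t-1).$$
\end{thm}

The function $f$ need not be unimodal. We first reduce to the case where it is, by passing to a larger class of profiles.

\begin{defn}
A profile is \emph{admissible} if there is an integer $a_0$ such that
\begin{equation}\label{adm}
F(a-1)+d-F(b)\le\mu\big(f(a),f(b),b-a+1\big)
\end{equation}
whenever $a\le a_0<b$ and $f(a),f(b)<s$.

A profile is a \emph{trapezoid} if $f\le s$ and, for some $a_0$, the function $f$ is nondecreasing on $a\le a_0$, is nonincreasing on $a>a_0$, and takes each value $0<j<s$ at most once on each of these two ranges. For a trapezoid we put
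$$\ell_j=\#\{a:f(a)\ge j\},\qquad m_j=\ell_j-\ell_{j+1},\qquad v_j=\sum_{i=1}^j(\ell_i-k_i).$$
Thus $v_0=v_s=0$, and $m_j\le2$ for $0<j<s$.
\end{defn}

The profile of a chain is admissible. To see this, let $a_0$ be the largest integer such that $W_{a_0-1}$ is liftable. For $a,b$ as above, $W_{a-1}$ is liftable, and so is $W_b^\perp$ by Proposition \ref{dichotomy}. These two spaces give \eqref{adm}.

Letting $b\to\infty$ or $a\to-\infty$ in \eqref{adm}, we get
\begin{equation}\label{iso}
F(a-1)\le\binom{f(a)}2,\qquad d-F(b)\le\binom{f(b)}2.
\end{equation}
So $f$ vanishes only where $F$ is $0$ or $d$. Up to translation there are therefore finitely many admissible profiles.

\begin{prop}\label{maximal}
An admissible profile of maximal spread is a trapezoid with $v_j\le0$ for all $j$.
\end{prop}

\begin{proof}
Suppose $f(c)\ge2$. If $F(c-1)+1\le d/2$, raise $F(c-1)$ by one. Otherwise lower $F(c)$ by one. In both cases we get a profile $F'$ of larger spread, with $f'(c)=f(c)-1$. Every inequality \eqref{adm} with $a,b\ne c$ remains true, since its left side does not increase and $f(a),f(b)$ do not decrease. By maximality, an inequality with $a=c$ or $b=c$ must fail for $F'$.

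If $f(c)>s$ there is no such inequality. Hence $f\le s$.

Next suppose $a\le a_0$, $f(a)<s$ and $F(a-1)>0$, so that $f(a)\ge2$ by \eqref{iso}. We claim $f(a-1)<f(a)$. If not, take $c=a-1$. Then
$$f'(c)\ge f(a)-1,\qquad F'(c-1)\le F(a-1)-(f(a)-1).$$
By Corollary \ref{move}, the inequality \eqref{adm} for $F$ at $(a,b)$ implies the one for $F'$ at $(c,b)$. This contradiction proves the claim. The same argument applies on the range $b>a_0$. So $F$ is a trapezoid, with the same $a_0$.

Finally suppose $\max v_j>0$, and let $j$ be the last index where the maximum is attained. Then $0<j<s$, $\ell_j\ge k_j$ and $\ell_{j+1}\le k_{j+1}-1\le k_j-2$. This forces $m_j=2$ and $\ell_j=k_j$. So there are $a\le a_0<b$ with $f(a)=f(b)=j$ and $b-a+1=k_j$. By \eqref{adm} and Theorem \ref{twoends},
$$\ell_1+\dots+\ell_j=F(a-1)+d-F(b)+jk_j\le k_1+\dots+k_j.$$
This contradicts $v_j>0$.
\end{proof}

Given a trapezoid $F$, reorder the values of $f$ so that every value $j<s$ with $m_j=1$ lies in the increasing part. This defines, up to translation, a trapezoid $F^*$ with the same $\ell_j$. If $v=0$, we may take $F^*=H$. For $\ell_j>0$, let $c_j$ and $c_j^*$ be the midpoints of the intervals $\{f\ge j\}$ and $\{f^*\ge j\}$.

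\begin{lemma}\label{rearrange}
We have $\spr(F)\le\spr(F^*)$. If equality holds, then for each median $t$ of $F^*$ there is a median $t'$ of $F$ with $|c_j-t'|=|c_j^*-t|$ for all $j$.
\end{lemma}

\begin{proof}
Suppose $\ell_{j+1}>0$. If $m_j=1$, then $c_{j+1}-c_j=\pm\frac12$ and $c^*_{j+1}-c^*_j=\frac12$. Otherwise both differences vanish. So there is a map $\gamma:\frac12\Z\to\frac12\Z$ with $\gamma(c_j^*)=c_j$ and $\gamma(u+\frac12)-\gamma(u)=\pm\frac12$ for all $u$. It preserves $\Z$, because $c_1-c_1^*\in\Z$. With $t'=\gamma(t)$ we get $|c_j-t'|\le|c_j^*-t|$ for all $j$.

The sum of $|a-t|$ over an interval of given length is a strictly increasing function of the distance from $t$ to the midpoint. Add these sums over $j$ and apply \eqref{moment}.
\end{proof}

\begin{lemma}\label{transfer}
Let $F=F^*$ be a trapezoid with $v\le0$ and $v\ne0$. There is a trapezoid $F'$ with $v\le v'\le0$, $v'\ne v$ and $\spr(F')\ge\spr(F)$. The last inequality can be taken strict if $F$ has a unique median.
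\end{lemma}

\begin{proof}
Choose $\alpha\le\beta-2$ with $v_\alpha=v_\beta=0$ and $v_j<0$ in between. For $0<j<s$,
$$v_{j+1}-2v_j+v_{j-1}=(k_j-k_{j+1})-m_j.$$
By \eqref{gaps}, $f$ takes each of the values $\alpha$ and $\beta$ at least twice. (This is clear if $\alpha=0$. If $\beta=s$, it follows from $\ell_s>k_s$.) Summing the displayed identity over $\alpha<j<\beta$, we also get $\sum_{\alpha<j<\beta}(2-m_j)\ge2$.

Let $i\le i'$ be the least and the greatest $j$ in this range with $m_j<2$. Then $f$ takes the values $i-1$ and $i'+1$ at least twice, and $m_i=0$ if $i=i'$. We will move one unit of $f$ from a position with value $i'+1$ to a position with value $i-1$. This raises $v_j$ by one for $i\le j\le i'$ and leaves the other $v_j$ unchanged.

Let $b$ be the last position with $f(b)=i'+1$. Since $F=F^*$, every positive value taken after $b$ is also taken before $b$. Hence $F(b)-1\ge d/2$.

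Suppose $i<i'$. Move a unit from $b$ to the first later position with value $i-1$. The result is a trapezoid, since $i$ and $i'$ did not occur in the decreasing part. We have lowered $F$ by one on an interval that starts at $b$, so the spread increases.

Suppose $i=i'$. Let $a<b$ be the first position with $f(a)=i+1$, so that $f(a-1)=f(b+1)=i-1$. We may move a unit from $a$ to $b+1$, which lowers $F$ by one on $[a,b]$. We may instead move a unit from $b$ to $a-1$, which raises $F$ by one on $[a-1,b-1]$. Both results are trapezoids. If $F(a-1)+1>d/2$, the first move increases the spread. Otherwise the two changes of spread add up to
$$2+\sum_{c=a}^{b-1}\delta(F(c)),$$
where $\delta$ is the second difference of $u\mapsto\min(u,d-u)$. Now $\delta(u)$ is $-2$ if $u=d/2$, is $-1$ if $|u-d/2|=\frac12$, and is $0$ otherwise. As $f\ge2$ on $[a,b]$, at most one term of the sum is nonzero. So the total is nonnegative, and it is positive unless $F$ takes the value $d/2$.
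\end{proof}

\begin{proof}[Proof of Theorem \ref{spread}]
Start with a trapezoid with $v\le 0$, and apply Lemmas \ref{rearrange} and \ref{transfer} alternately. We reach $H$ without decreasing the spread. With Proposition \ref{maximal}, this shows that every admissible profile has spread at most $\spr(H)$.

Suppose equality holds for $F$ and its median $t'$ is unique. Then $F$ has maximal spread, so it is a trapezoid with $v\le0$, and $\spr(F)=\spr(F^*)=\spr(H)$. If $F^*$ had two medians $t$ and $t+1$, Lemma \ref{rearrange} would give $c_j^*=t+\frac12$ for all $j$. Then $F$ would be a translate of $F^*$, a contradiction. So $F^*$ has a unique median. Lemma \ref{transfer} now forces $v=0$, and we may take $F^*=H$.

Thus $|c_j-t'|=|c_j^*-t|$ for all $j$. Consecutive $c_j$ differ by at most $\frac12$, so $c_j-t'$ has constant sign on the indices with $c_j^*>t$. Reflecting $f$ about $t'$ interchanges $F(t'-1)$ and $d-F(t')$, so we may assume this sign is positive. Then $c_j-t'\ge c_j^*-t$ for all $j$. Hence $\{f\ge j\}$ has no more elements below $t'$ than $\{h\ge j\}$ has below $t$. Summing over $j$ gives $F(t'-1)\le H(t-1)$.
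\end{proof}

\section{Gonality sequence of an ACM curve}\label{proofs}

We first put Theorem \ref{spread} in the form in which it will be used. Write $u_+=\max(u,0)$.

\begin{lemma}\label{growth}
Let $F$ be the profile of a chain.
\begin{itemize}
\item[a)] If $F(a)\ge\max(H(a),1)$ and $F(a)+F(a+1)\le d$, then $f(a+1)\ge h(a+1)$.
\item[b)] Suppose $F(a)>0$ and $F(a)\ge H(a)+\epsilon$, where $\epsilon\in\{0,1\}$. Then for each $c\ge a$, either $F(c)\ge H(c)+\epsilon$ or $F(c)>d/2$.
\item[c)] Suppose $n\ge0$ and $F(n)\ge H(n)$. Put
\begin{align*}
S_n(F)&=\sum_{a\le n}\min(F(a),d-F(a))+\sum_{a>n}(d-F(a)),\\
\Delta&=\sum_{a>n}\big((d-2H(a))_+-(d-2F(a))_+\big).
\end{align*}
Then every term of $\Delta$ is nonnegative, and $S_n(F)+\Delta\le S_n(H)$. Equality holds only if $\spr(F)=\spr(H)$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose $j=f(a+1)$ is less than $h(a+1)$, so that $j<s$ and $j\le a+1$. Proposition \ref{dichotomy} and Lemma \ref{fill}.a give $F(a)=\min(F(a),d-F(a+1))\le\binom j2$. Then $j\ge2$ and $F(a)<\binom{j+1}2=H(j-1)\le H(a)$, a contradiction. This proves a), and b) follows by induction on $c$. For c), note that $S_n(F)=\spr(F)+\sum_{a>n}(d-2F(a))_+$, and apply b) and Theorem \ref{spread}.
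\end{proof}

If $F=F_{A(-n)}$ and $F(n)\le d/2$, then $S_n(F)=h^0(A)+h^1(A)$ by \eqref{sums}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $F=F_{A(-n)}$. By \eqref{serre}, replacing $A$ by $\omega_C\otimes A^{-1}$ interchanges $F(n)$ and $d-F(n+1)$. So we may assume $F(n)+F(n+1)\le d$.

\smallskip
\noindent\textbf{Case 1:} $F(n)\le H(n)$.

By Lemma \ref{growth}.a, $F(a)\le H(a)$ for all $a\le n$. Since $h^0(A)\ge h^0(\coo_C(n))$, these are all equalities. Hence $h^0(A)=h^0(\coo_C(n))$ and $A(-n)$ has a nonzero section. Therefore
$$\Cliff(A)-\Cliff(\coo_C(n))=\deg A(-n)\ge0,$$
with equality only if $A\cong\coo_C(n)$.

\smallskip
\noindent\textbf{Case 2:} $F(n)>H(n)$.

Here $H(n)<F(n)\le d/2$, and Lemma \ref{growth}.c gives
$$h^0(A)+h^1(A)\le h^0(\coo_C(n))+h^1(\coo_C(n)).$$
We claim the inequality is strict. Otherwise $\Delta=0$ and $\spr(F)=\spr(H)$. By Lemma \ref{growth}.a we have $F(n+1)>H(n+1)$, so $\Delta=0$ implies $H(n+1)\ge d/2$. Hence
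$$F(n)\le d-F(n+1)<d/2<F(n+1).$$
Thus $n+1$ is the unique median of $F$, and it is a median of $H$. The second part of Theorem \ref{spread} gives $F(n)\le H(n)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sequence}]
Suppose $\deg A\le nd\le g-1$ and $h^0(A)\ge h^0(\coo_C(n))$. Then $h^1(A)\ge h^0(A)$ and $\Cliff(A)\le\Cliff(\coo_C(n))$. By Theorem \ref{main}, $A$ is $\coo_C(n)$ or $\omega_C(-n)$. The second has degree at most $nd$ only if $nd=g-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{secants}.a]
We use the fact that a smooth irreducible space curve of degree at least $10$ has $l\ge4$ \cite[Proposition 4.1]{HS}. (For an ACM curve in positive characteristic, one can also deduce this from characteristic zero by lifting the Hilbert--Burch matrix.) If $d\ge5$, then $l\ge3$. Otherwise projection from a point of $C$ would embed $C$ as a plane curve of degree $d-1$, against Castelnuovo's bound.

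Projection from a line gives $d_1\le d-l$. Let $A$ compute $d_1$, so that $A$ is base point free and $h^0(A)=2$. If $A^{-1}(1)$ has a section, then by linear normality $|A|$ is cut out by the planes through a line, and $\deg A\ge d-l$.

Suppose $H^0(A^{-1}(1))=0$. The base point free pencil trick gives $h^0(A(1))\ge8$. So $F_A(a)=0$ for $a<0$, $F_A(0)=2$ and $F_A(1)\ge6$. In particular $d\ge6$. In the chain of $A(-1)$, replace $W_2$ by a $6$-dimensional subspace of $W_2$ containing $W_1V$. Lemma \ref{growth}.c, applied to the new chain with $n=2$, gives
$$2+\min(6,d-6)+h^1(A(1))\le4+\min(H(2),d-H(2))+h^1(\coo_C(2)).$$
The two minima differ by at most $6-H(2)$. Therefore
$$\chi(A(1))\ge8-h^1(A(1))\ge H(2)-h^1(\coo_C(2))=\chi(\coo_C(2))-4.$$
This says $\deg A\ge d-4$, which suffices if $d\ge10$.

For $6\le d\le9$ we use $\deg A=\sum_a(F_A(a)-H(a))$. All terms are nonnegative, since $A$ is effective. The terms $a=0,1$ give $\deg A\ge4$. If $d\ge8$, then \eqref{iso} shows that $f_A(2)\ge2$ or $F_A(2)=d$. So $F_A(2)\ge8$ and $\deg A\ge6$. In each case $\deg A\ge d-3\ge d-l$.

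Now let $d\ge10$. Then $g\ge11$, so a pencil of minimal degree contributes to the Clifford index. It remains to show $\Cliff(A)\ge d-l-2$ whenever $2\le h^0(A)\le h^1(A)$. For $h^0(A)=2$ this has just been proved. For $h^0(A)\ge3$ we have $\Cliff(A)\ge\Cliff(\coo_C(1))=d-6$. This follows from Theorem \ref{main} if $h^0(A)\ge4$. If $h^0(A)=3$, then $F_{A(-1)}(1)=3=H(1)$, and it follows from Lemma \ref{growth}.c.
\end{proof}

\begin{proof}[Proof of Theorem \ref{secants}.b]
For the upper bounds, subtract from $\coo_C(n)$ either $\beta\le n+1$ points, or the intersection of $C$ with an $l$-secant line. The latter imposes at most $n+1$ conditions.

For the lower bounds, suppose $h^0(A)=h^0(\coo_C(n))-\beta$ with $0\le\beta\le n+1$. Let $(W_a)$ be the chain of $A(-n)$, and $F$ its profile. The hypotheses give
$$H(a)\le d/2-1\quad\text{for }a\le m,\qquad2(m-n)\ge n+1.$$

\smallskip
\noindent\textbf{Case 1:} $F(n)<H(n)$.

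By Lemma \ref{growth}.b, $F(a)=0$ for $a\le0$ and $F(a)<H(a)$ for $0\le a\le n$. So $\beta=n+1$ and $F(1)=2$. Thus $A(1-n)$ is a pencil, and $\deg A\ge(n-1)d+d_1=nd-l$.

\smallskip
In the other cases $F(n)\ge H(n)$, and hence $F(n+1)\ge H(n+1)$. We show that $h^1(A)\le h^1(\coo_C(n))$. By Riemann--Roch this means $\deg A\ge nd-\beta$.

\smallskip
\noindent\textbf{Case 2:} $F(n)\ge H(n)$ and $F(n+1)=H(n+1)$.

By Lemma \ref{growth}.b, $F(n)=H(n)=\binom{n+2}2$. So $(W_n,W_{n+1})$ has width $n+2<s$. The space $W_{n+1}^\perp$ has dimension greater than $\binom{n+2}2$, so it is not liftable, by Lemma \ref{fill}.a. Hence $W_n$ is liftable, by Proposition \ref{dichotomy}. It attains the bound of Lemma \ref{fill}.a, so it is closed and $\partial W_n=n+2$. Lemma \ref{strict} then gives $\dim W_n/(W_n)_-=n+1$. By Lemma \ref{fill}.b and a dimension count, $W_n=\psi V^n$. Therefore $F(a)\ge H(a)$ for all $a\ge n$, and we conclude by \eqref{sums}.

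\smallskip
\noindent\textbf{Case 3:} $F(n)\ge H(n)$ and $F(n+1)>H(n+1)$.

Assume $h^1(A)>h^1(\coo_C(n))$. As $\beta\le n+1$, we reach a contradiction once we show
\begin{equation}\label{gain}
h^0(A)+h^1(A)+n+1\le h^0(\coo_C(n))+h^1(\coo_C(n)).
\end{equation}
By Lemma \ref{growth}.b, each term of $\Delta$ with $n<a\le m$ is at least $2$. So $\Delta\ge n+1$, and if $F(n)\le d/2$, then \eqref{gain} follows from Lemma \ref{growth}.c.

If $F(n)>d/2$, put $A'=\omega_C\otimes A^{-1}$ and $F'=F_{A'(-n)}$. Then $F'(n+1)<d/2$ by \eqref{serre}, and
$$h^0(A')>h^1(\coo_C(n))\ge(m-n)\frac d2\ge\frac{n+1}3H(n+1)=h^0(\coo_C(n)).$$
So $F'(a)>H(a)$ for some $a\le n$. By Lemma \ref{growth}.b the same holds for $a=n$ and $a=n+1$. The previous paragraph now applies to $A'$, and again gives \eqref{gain}.
\end{proof}

\end{document}
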